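\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=22mm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\mA}{\mathbb{A}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\begin{document}
\title[Sarkisov links via modules of length three]{Sarkisov links for prime $\mQ$-Fano threefolds with Type ${\rm II}_2$ projections via modules of length three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Takagi constructed Sarkisov links for seven families of prime $\mQ$-Fano threefolds of codimension four and for their key varieties, using computer algebra at several points. We give a shorter proof of his two theorems, including all the assertions on singularities, that can be checked by hand. The affine cone over the midpoint of the link has a small resolution which parametrizes $\mC[x]$-modules of length three with two generators. This resolution is a union of three linear representations of $\mC^*$, and the link is read off from their weights.
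\end{abstract}

\maketitle
\noindent 2020 \textit{Mathematics subject classification}: 14J45, 14E30

\tableofcontents

\section{\textbf{Introduction}}

\subsection{Background}

We work over $\mC$. By a \textit{prime $\mQ$-Fano $3$-fold} we mean a quasi-smooth projective $3$-fold $X$ with terminal singularities such that $-K_X$ is ample and every Weil divisor is numerically an integral multiple of $-K_X$.

Brown and Zucconi \cite{BZ} obtained Sarkisov links for such $3$-folds in codimension three by restricting a two-ray game on an ambient toric variety. Campo \cite{Ca} did so in codimension four. Those links begin with projections of Type I. For Type II the projected variety contains a non-normal divisor and the algebra is harder \cite{Pa,Tay}. By an unprojection of Type ${\rm II}_2$, Takagi \cite{Ta1} defined an affine variety $\Pi^{14}_{\mA}$, and in \cite{Ta2} he obtained from it eight families of prime $\mQ$-Fano $3$-folds of codimension four. Okada \cite{O} had proved birational superrigidity for one of them. For the other seven, Takagi \cite{Ta3} found a Sarkisov link on the \textit{key variety}, a weighted projectivization of $\Pi^{14}_{\mA}$ or of $\Pi^{14}_{\mA}\times\mA^1$, and restricted it to the $3$-folds.

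The proof in \cite{Ta3} is the only one we know of. It runs two toric games and finds the equations of a strict transform by elimination. The $3$-folds are examined by computer, family by family. Their contractions are identified with the help of the classifications of extremal germs and of divisorial contractions. The purpose of this paper is to prove the same theorems without these steps.

\subsection{Main results}

The seven families fall into two types. The key variety $\Pi_{\mP}$, recalled in Subsection~\ref{sub:H}, has dimension $14$ in Type Dp and $13$ in Type Div. Writing $(m)$ for a hypersurface of weight $m$, called a \textit{section}, the $3$-folds are
\begin{align}
\textbf{Dp:}\quad X&=\Pi_{\mP}\cap(2)^2\cap(3)\cap(4)^2\cap(5)\cap(6)^2\cap(d-3)\cap(d-2)\cap(d-1),\label{eq:Dp}\\
\textbf{Div:}\quad X&=\Pi_{\mP}\cap(2)^3\cap(3)^3\cap(4)\cap(d-1)\cap(d)\cap(d+1).\label{eq:Div}
\end{align}
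Here $d=7,6,5,4$ in Type Dp (Nos.~501, 512, 550, 872 of \cite{GRDB}), and $d=4,3,2$ in Type Div (Nos.~577, 878, 1766). Three of the coordinates on $\Pi_{\mP}$ are called $s_1,s_2,s_3$. We shall see that the $s_1$-point is a quotient singularity of type
\begin{equation}\label{eq:s1}
\begin{cases}
\frac1{d+1}(1^2,2^2,3,4^2,5,6^2,d-3,d-2,d-1,d)&\text{in Type Dp},\\[2pt]
\frac1{d+1}(1^2,2^3,3^3,4,d-1,d^2,d+1)&\text{in Type Div}.
\end{cases}
\end{equation}
These weights define a weighted blow-up $\wh f_\Pi\colon\wh\Pi\to\Pi_{\mP}$.

\begin{thm}[\textbf{Links for the key varieties}, {\cite[Thm.~1.1]{Ta3}}]\label{thm:key}
The variety $\Pi_{\mP}$ is terminal, and $\wh f_\Pi$ initiates a Sarkisov link
\begin{equation}\label{eq:link}
\Pi_{\mP}\xleftarrow{\ \wh f_\Pi\ }\wh\Pi\dashrightarrow\wt\Pi\xrightarrow{\ \wt f_\Pi\ }\mP .
\end{equation}

\noindent\textup{\textbf{Type Dp:}} The middle map is a flop followed by a toric flip of type
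\[(1^2,2^2,3,4^2,5,6^2,d-3,d-1,d,-2,-1).\]
The morphism $\wt f_\Pi$ is a locally trivial bundle over $\mP=\mP^1$ with fiber
\[\mP(1^2,2^3,3^2,4^2,5,6,d-3,d-2,d-1)\]
and with the transition functions \eqref{eq:trans}.

\smallskip
\noindent\textup{\textbf{Type Div:}} The middle map is a flop, and $\mP=\mP(1^4,2^4,3^3,d-1,d^2)$. The morphism $\wt f_\Pi$ contracts a divisor onto a conic $C$ in a plane $\mP(1,1,1)\subset\mP$. Over $C$ this divisor is a locally trivial bundle with fiber $\mP(1^2,2^3,3^3,4,d-1,d,d+1)$.
\end{thm}

The second theorem uses the following terminology from \cite{Ta3}.

\begin{defn}
Let $\psi\in\mC\{z,\eta\}$ have order $r\ge2$ and squarefree leading form. The origin of $\{vy+\psi(z,\eta)=0\}$ is an \textit{ordinary $cA_{r-1}$-singularity}. The weighted blow-up of this hypersurface along the $v$-axis, with weights $(0,r,1,1)$ on $(v,y,z,\eta)$, is a \textit{simple $(2,1)$-contraction}. Both notions are taken up to analytic isomorphism.
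\end{defn}

\begin{thm}[\textbf{Links for the $3$-folds}, {\cite[Thm.~1.3]{Ta3}}]\label{thm:Fano}
Let $X$ be given by \eqref{eq:Dp} or \eqref{eq:Div}, with sections that are general among those satisfying

\smallskip
\noindent$(\star)$\quad no section involves $s_1$, $s_2$ or $s_3$.
\smallskip

\noindent Then $X$ is a prime $\mQ$-Fano $3$-fold with a $\frac1{d+1}(1,1,d)$-singularity at the $s_1$-point. On the strict transforms of $X$, the link \eqref{eq:link} induces a Sarkisov link
\[X\xleftarrow{\ \wh f\ }\wh X\dashrightarrow\wt X\xrightarrow{\ \wt f\ }Y,\]
in which $\wh f$ is the blow-up of that point with weights $\frac1{d+1}(1,1,d)$.

\smallskip
\noindent\textup{\textbf{Type Dp:}}
\begin{itemize}
\item The middle map is a flop followed by a hypersurface flip, in the sense of \cite{B}, of type $(d,1,1,-2,-1;d-2)$.
\item There are $d-2$ irreducible flipping curves. All of them contain the only singular point of $\wh X$ on the $\wh f$-exceptional divisor, which has type $\frac1d(1,1,d-1)$.
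\item There is one irreducible flipped curve. On it $\wt X$ has two singularities, one of type $\frac12(1,1,1)$ and one ordinary $cA_{d-3}$.
\item $\wt f$ is a del Pezzo fibration of degree $1$ over $Y=\mP^1$.
\end{itemize}

\noindent\textup{\textbf{Type Div:}}
\begin{itemize}
\item The middle map is a flop, and $\wt f$ contracts a divisor onto the conic $C$.
\item Each singular point of $\wt X$ on this divisor has type $\frac1r(1,1,r-1)$ for some $r$, and $\wt f$ is a simple $(2,1)$-contraction over a neighborhood of its image.
\item $Y$ is a complete intersection $Y_{4,d+1}\subset\mP(1^4,2,d)$, which for $d=4$ reduces to a hypersurface $Y_5\subset\mP(1^4,2)$. Thus it lies in one of the families of \cite{IF}.
\item Off $C$, the singularities of $Y$ are the terminal cyclic quotient singularities of a quasi-smooth member of that family. On $C$ there are exactly five, all ordinary, of types $cA_2$, $cA_2$, $cA_2$, $cA_{d-1}$ and $cA_d$.
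\end{itemize}
\end{thm}

The cone over the midpoint of the link is a hypersurface $H$ whose equation is a combination of minors. As in \cite{Ta3}, we pass to the other side of the flop by making these minors homogeneous coordinates. That idea is Takagi's, and so is the discovery, by elimination, that the result has affine spaces as charts. Our proof rests on three further observations.

First, the minors are those of a homomorphism of $\mC[x]$-modules. The variety $W\to H$ obtained in this way is therefore a moduli space of modules of length three, and its charts come from choosing a basis of the module. Its equations are never needed. Such spaces and charts are familiar from the theory of linear control systems \cite{HK}. Second, $W$ is smooth, so quasi-smoothness under $(\star)$ follows for all seven families from Bertini's theorem and a short table. (For Nos.~872 and 1766 this verification is omitted in \cite{Ta3}.) Third, the flip, the $(2,1)$-contractions and all the $cA$-points are instances of one normal form, given by the Morse lemma with parameters.

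No result of \cite{Ta3} is used. From \cite{Ta1,Ta2} we take only the facts (T1)--(T3) of Subsection~\ref{sub:H}, which belong to the construction of the varieties.

\medskip
\noindent\textbf{Notation.} Gradings are identified with $\mC^*$-actions. If $Z$ is a scheme over an affine space with positive weights, then $Z_0$ is its fiber over the origin and $Z^\circ=Z\setminus Z_0$. On a quotient by $\mC^*$, the sheaf $\sO(1)$ consists of the functions of weight one.

\section{\textbf{VGIT for $\mC^*$-actions}}\label{sec:vgit}

We recall some standard facts; see \cite{BP} and \cite[\S1]{Th}. Let $\mA$ be an affine space with positive weights, and assign weights to the homogeneous coordinates of $\mP^N$. Let $Z\subset\mA\times\mP^N$ be a closed invariant subvariety. The homogeneous coordinates that are nonzero at a fixed point $p$ share one weight, the \textit{level} $\ell(p)$. Every $p\in Z$ has a limit $p_0=\lim_{\epsilon\to0}\epsilon\cdot p$. The limit $p_\infty$ exists exactly when $p\in Z_0$, and otherwise we put $\ell(p_\infty)=\infty$. For $\tau\in\mQ$, the open set $\{p:\ell(p_0)\le\tau\le\ell(p_\infty)\}$ has a projective GIT quotient $Z(\tau)$. These quotients are compatible with passing to closed invariant subvarieties.

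\begin{itemize}
\item[(V1)] Between consecutive levels, $Z(\tau)$ is constant and is a geometric quotient with finite stabilizers. Above the highest level it is $Z^\circ/\mC^*$.
\item[(V2)] At a level $\ell$, the adjacent quotients have morphisms $Z(\ell^+)\to Z(\ell)\leftarrow Z(\ell^-)$. They are isomorphisms away from the images of the fixed points of level $\ell$. The sheaf $\sO(\pm1)$ is relatively ample on $Z(\ell^\pm)$. If $U\subset Z$ is the affine open set where a given homogeneous coordinate of weight $\ell$ is nonzero, then $U/\!/\mC^*$ is open in $Z(\ell)$. Over it, $Z(\ell^+)$ (resp.\ $Z(\ell^-)$) is the quotient of the locus in $U$ where some function of positive (resp.\ negative) weight is nonzero.
\item[(V3)] Analytically near the image of a fixed point $p$, these morphisms depend only on the germ $(Z,p)$ with its grading. Indeed, a homogeneous holomorphic function extends uniquely from a small ball to the union of its $\mC^*$-translates.
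\end{itemize}

For example, suppose that $Z$ is smooth at $p$ with exactly one negative weight $-m$, the other weights being $w_i\ge0$. Then locally $Z(\ell^-)=Z(\ell)$ is the quotient singularity $\frac1m(w_i)$, and $Z(\ell^+)$ is its blow-up with weights $\frac1m(w_i)$.

\section{\textbf{The link for the key variety--Proof of Theorem \ref{thm:key}--}}

\subsection{The hypersurface $H$}\label{sub:H}

Put $(n,\delta)=(d+1,2)$ in Type Dp and $(n,\delta)=(d+2,1)$ in Type Div. Give $x$ weight $1$, and let
\[\chi=x^3+t_1x-t_2,\qquad\alpha=a_0x^2+a_1x+a_2,\qquad\beta=b_0x^2+b_1x+b_2\]
be homogeneous of weights $3$, $n-\delta$ and $n$. In the notation of \cite{Ta3}, $\alpha=u_1-p_1x-p_2x^2$ and $\beta=u_2-p_3x-p_4x^2$. The coordinates of the affine space $\mA$ are the eight coefficients $t_i,a_i,b_i$, the seven variables
\[
\begin{array}{c|ccccccc}
&t_{135}&t_{123}&t_{125}&t_{136}&t_{124}&t_{126}&t_{245}\\\hline
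\text{weight}&3\delta&2\delta+2&2\delta+1&2\delta&\delta+2&\delta+1&\delta
\end{array}
\]
and, in Type Dp only, a variable $z$ of weight $1$.

At a point of $\mA$ let $R=\mC[x]/(\chi)$, and let $M\colon Re_1\oplus Re_2\to R$ be the $R$-linear map with $e_1\mapsto\alpha$ and $e_2\mapsto\beta$. We use the basis $1,x,x^2$ of the target and the basis
\begin{equation}\label{eq:basis}
e_1,\quad e_2,\quad xe_1,\quad xe_2,\quad(x^2+t_1)e_1,\quad(x^2+t_1)e_2
\end{equation}
of the source. Let $D_{ijk}$ be the maximal minors of $M$. Thus $D_{135}$ and $D_{246}$ are the norms $N(\alpha)$ and $N(\beta)$, and
\begin{equation}\label{eq:norm}
N(\beta)=b_2^3+t_2b_1^3+t_2^2b_0^3-3t_2b_0b_1b_2\qquad\text{if }t_1=0.
\end{equation}
Let $H\subset\mA$ be defined by the following polynomial of weight $3n$:
\begin{align*}
F={}&D_{246}+t_{135}D_{135}+t_{123}D_{123}+t_{124}D_{124}+t_{125}D_{125}+t_{126}D_{126}\\
&+t_{136}(D_{136}+2D_{145})+t_{245}(D_{245}+2D_{146}).
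\end{align*}
The numerical coefficients in the second line will play no role.

The cone $\Pi_{\mA}$ over $\Pi_{\mP}$ lies in $\mA\times\mA^3$, where $\mA^3$ has coordinates $s_1,s_2,s_3$ of weights $d+1,d+2,d+3$. It is defined by the nine equations of \cite[Def.~1.1]{Ta1}. We use the following facts.

\begin{itemize}
\item[(T1)] The coordinate ring of $\Pi_{\mA}$ is a Gorenstein UFD, and the projection to $\mA$ maps $\Pi_{\mA}$ birationally to $H$ \cite[\S\S3, 6]{Ta1}.
\item[(T2)] The parts of highest degree in $s_1,s_2,s_3$ of five of the equations are
\begin{gather*}
a_2s_1+a_1s_2+a_0s_3,\qquad b_2s_1+b_1s_2+b_0s_3,\qquad s_1s_3-s_2^2,\\
s_2s_3+t_1s_1s_2-t_2s_1^2,\qquad s_3^2+t_1s_2^2-t_2s_1s_2.
\end{gather*}
The fiber of $\Pi_{\mA}$ over $0\in\mA$ is, as a set, the $s_1$-axis. Both statements are visible in the definition.
\item[(T3)] When $(\star)$ is not imposed, there are sections as in \eqref{eq:Dp} or \eqref{eq:Div} which cut out a (quasi-smooth) prime $\mQ$-Fano $3$-fold with $-K=\sO(1)$ \cite[Thm.~1.2]{Ta2}.
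\end{itemize}
In \cite{Ta1} the coefficient of $D_{246}$ is one more variable. The locus where it is nonzero is $\Pi^{14}_{\mA}\times\mC^*$, so the results there give (T1) as stated.

The map $M$ fails to be surjective exactly on the set $D\subset H$ where $\chi,\alpha,\beta$ have a common root. This set is the image of
\[E=\{\chi(x)=\alpha(x)=\beta(x)=0\}\subset\mA\times\mA^1_x\]
under a finite morphism. Solving for $t_2,a_2,b_2$ shows that $E$ is an affine space. Hence $D$ is irreducible of codimension two in $\mA$.

\subsection{A small resolution of $H$}

Consider pairs consisting of a point of $\mA$ and a three-dimensional quotient module $V$ of $Re_1\oplus Re_2$, such that $x$ has characteristic polynomial $\chi$ on $V$ and $M$ factors through a map $\phi\colon V\to R$. Let $s_{ijk}\in\bigwedge^3V$ be the Pl\"ucker coordinates of $V$ with respect to \eqref{eq:basis}, and give $s_{ijk}$ the weight of $D_{ijk}$. The pairs form a closed invariant subset of $\mA\times\mP^{19}$, on which $D_{ijk}=\det\phi\cdot s_{ijk}$. So $F=\det\phi\cdot I$, where $I$ is the expression for $F$ with each $D_{ijk}$ replaced by $s_{ijk}$.

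\begin{defn}
Let $W$ be the set of pairs with $I=0$, with its reduced structure. It is projective over $H$. Let $E'=\{\det\phi=0\}\subset W$ and $U_{ijk}=\{s_{ijk}\ne0\}\subset W$.
\end{defn}

\begin{prop}\label{prop:charts}
$W$ is covered by $U_{135}$, $U_{123}$ and $U_{124}$. Each of these is a linear representation of $\mC^*$, with the following weights. The level is the weight of the corresponding $s_{ijk}$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|l}
\textup{Type}&\textup{charts}&\textup{level}&\textup{weights}\\\hline
\textup{Dp}&U_{124}&3d-1&-2,-1,1^2,2^2,3,4^2,5,6^2,d-3,d-1,d\\
&U_{135},\,U_{123}&3d-3&0,1^2,2^3,3^2,4^2,5,6,d-3,d-2,d-1\\\hline
\textup{Div}&U_{135},\,U_{124}&3d+3&-1,0,1^2,2^3,3^3,4,d-1,d,d+1\\
&U_{123}&3d+2&1^4,2^4,3^3,d-1,d^2
\end{array}
\]
In particular, $W$ is smooth and irreducible, and $\dim W_0=2$.
\end{prop}

\begin{proof}
If $e_1=0$ in $V$, then $I=s_{246}\ne0$. So on $W$ the submodule generated by $e_1$ has dimension $3$, $2$ or $1$, and the quotient by it is generated by $e_2$. Accordingly $s_{135}$, $s_{123}$ or $s_{124}$ is nonzero. On each of the three charts $U_{ijk}$, the equation $I=0$ just determines $t_{ijk}$. The other six variables of this kind, and $z$ in Type Dp, are free. It remains to parametrize $(V,\phi)$.

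On $U_{135}$ we have $V=Re_1$ and $e_2=ge_1$ for a unique $g=g_0x^2+g_1x+g_2$. The polynomials $\chi,g,\alpha$ are arbitrary, $g$ has weight $\delta$, and
\begin{equation}\label{eq:135}
\beta\equiv g\alpha\pmod\chi,\qquad s_{246}/s_{135}=N(g).
\end{equation}

On $U_{124}$ the vectors $e_1,e_2,xe_2$ form a basis of $V$. Expressing $xe_1$ and $x^2e_2$ in this basis gives a presentation of $V$:
\[me_1=le_2,\quad qe_2=ce_1,\qquad m=x-\eta,\quad l=\lambda x+\mu,\quad q=x^2+\eta x+\theta,\quad c\in\mC.\]
The same $\eta$ occurs in $m$ and $q$ because $x$ has trace zero. The constants $\eta,\theta,c,\lambda,\mu$ are arbitrary, and $\chi=qm-lc$. The map $M$ factors through $V$ if and only if $m\alpha-l\beta=\chi\xi$ and $q\beta-c\alpha=\chi\zeta$ for some $\xi\in\mC$ and $\zeta=\zeta_0x+\zeta_1$. Equivalently,
\[\alpha=q\xi+l\zeta,\qquad\beta=c\xi+m\zeta,\]
with $\xi,\zeta_0,\zeta_1$ arbitrary. For later use we note that $s_{246}/s_{124}=c$, and we list the coefficients:
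\begin{equation}\label{eq:124}
\begin{aligned}
t_1&=\theta-\eta^2-c\lambda,&\quad t_2&=\theta\eta+c\mu,\\
a_0&=\xi+\lambda\zeta_0,&a_1&=\eta\xi+\lambda\zeta_1+\mu\zeta_0,&\quad a_2&=\theta\xi+\mu\zeta_1,\\
b_0&=\zeta_0,&b_1&=\zeta_1-\eta\zeta_0,&b_2&=c\xi-\eta\zeta_1.
\end{aligned}
\end{equation}
The chart $U_{123}$ is described in the same way, with $(e_1,\alpha)$ and $(e_2,\beta)$ interchanged. The weights are
\[
\begin{array}{c|cccccccc}
&\eta&\theta&c&\lambda&\mu&\xi&\zeta_0&\zeta_1\\\hline
U_{124}&1&2&2+\delta&-\delta&1-\delta&n-\delta-2&n-2&n-1\\
U_{123}&1&2&2-\delta&\delta&1+\delta&n-2&n-\delta-2&n-\delta-1
\end{array}
\]
All these parameters are regular functions on their charts, so they are coordinates. This gives the table. Each chart meets $U_{135}$, so $W$ is irreducible. Finally, $W_0$ consists of the points with a limit at infinity. It is therefore the union of the subspaces of the charts on which the coordinates of positive weight vanish.
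\end{proof}

On $U_{123}$ we have $qe_1=ce_2$. Hence $U_{123}\cap U_{135}=\{c\ne0\}$, and the coordinates of $U_{135}$ are given in terms of those of $U_{123}$ by
\begin{equation}\label{eq:trans}
g=q/c,\qquad\chi=qm-lc,\qquad\alpha=c\xi+m\zeta,\qquad t_{123}=-(I/s_{123})|_{t_{123}=0},
\end{equation}
the remaining coordinates being common to both charts.

\begin{prop}\label{prop:small}
$H$ is normal, and $W\to H$ is small and birational. The set $E'$ is a prime divisor with image $D$, it contains the exceptional locus, and $-E'$ is ample over $H$.
\end{prop}

\begin{proof}
Over $H\setminus D$ the map $M$ is surjective, which forces $\phi$ to be an isomorphism. So $W\setminus E'\simeq H\setminus D$. At each point of $H\setminus D$, one of the partial derivatives $D_{135},D_{123},D_{124}$ of $F$ is nonzero. By \eqref{eq:norm}, $\partial F/\partial t_2\ne0$ at a point of $D$ with $(\chi,\alpha,\beta)=(x^3,0,x)$. Thus the hypersurface $H$ is regular in codimension one, hence normal, and $W\to H$ is birational and surjective.

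Forgetting $\phi$ makes $W$ a vector bundle of rank three. If $V$ is cyclic, $\det\phi$ does not vanish on the whole fiber. Moreover, $V$ is cyclic outside codimension two. Indeed, on $U_{124}$ it is generated by $e_2$ if $c\ne0$ and by $e_1$ if $l,q$ are coprime, and similarly on $U_{123}$. So every component of the divisor $E'$ dominates the base of the bundle, and therefore meets $U_{135}$. There $E'$ is the irreducible hypersurface on which $\chi$ and $\alpha$ have a common root. Hence $E'$ is irreducible. It maps onto the divisor $D$, so $W\to H$ is small. Finally, $\det\phi$ is a section of the dual of the Pl\"ucker line bundle.
\end{proof}

\subsection{The weighted blow-up and the flop}

Let $\wh W$ be the closure of $\Pi_{\mA}$ in $\mA\times\mP^3$. The homogeneous coordinates are $s_0,\dots,s_3$, where $s_0$ has weight $0$. By (T2), $\wh W_0$ is a line with two fixed points. One is the vertex of $\Pi_{\mA}$, of level $0$. The other is the point $o=(0:1:0:0)$, of level $d+1$.

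\begin{prop}\label{prop:hat}
\begin{enumerate}
\item The divisor $\{s_0=0\}$ of $\wh W$ is isomorphic to $E$, and $\wh W$ is smooth along it. In particular $\wh W$ is normal and Cohen--Macaulay.
\item The $s_1$-point of $\Pi_{\mP}$ has type \eqref{eq:s1}, and $\wh\Pi=\wh W^\circ/\mC^*$.
\item $\wh W\to H$ is small, and its fibers have dimension at most one.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The five forms in (T2) vanish on $\wh W\cap\{s_0=0\}$. The third and fifth show that $s_1\ne0$ there. Put $s_1=1$ and $x=s_2$. The first four then say that $s_3=x^2$ and $\alpha(x)=\beta(x)=\chi(x)=0$, and their Jacobian in $a_2,b_2,s_3,t_2$ is invertible. So the corresponding four homogenized equations define, near $s_0=0$, a smooth irreducible variety which meets $s_0=0$ transversally in $E$. This variety contains $\wh W$ and has the same dimension. Since $o\in\wh W$, the two agree near $E$.

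(2) By (1), local coordinates at $o$ are $s_0$, of weight $-(d+1)$, together with $x$ and the coordinates of $\mA$ other than $t_2,a_2,b_2$. The positive weights are those in \eqref{eq:s1}. Since $\wh W(\tau)=\Pi_{\mP}$ for $0<\tau<d+1$, the claim is the example at the end of Section~\ref{sec:vgit}.

(3) Each fiber is closed in $\mP^3$ and meets $\{s_0=0\}$ in a finite set, so it has dimension at most one. Suppose that a prime divisor is contracted. It is not $E$, so by (T1) it has an equation $\gamma$ on $\Pi_{\mA}$. On $H$ the divisor of $\gamma$ is then $kD$ for some $k\in\mZ$, and on $W$ it is $kE'$. As $-E'$ is ample on the surface $W_0$, we get $k=0$. So $\gamma$ is a unit on $H$, and hence on $\Pi_{\mA}$, a contradiction.
\end{proof}

Put $\overline\Pi=H^\circ/\mC^*$ and $\Pi_1=W^\circ/\mC^*$. The morphisms $\wh\Pi\to\overline\Pi\leftarrow\Pi_1$ are small. They are crepant because $\overline\Pi$ is a hypersurface. The strict transform of $D$ is relatively ample on the left and relatively anti-ample on the right. As $E^\circ\to D^\circ$ is not injective, $D$ is not $\mQ$-Cartier on $H^\circ$, and neither morphism is an isomorphism. Therefore $\wh\Pi\dashrightarrow\Pi_1$ is a flop.

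\subsection{Crossing the levels of $W$}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:key}}]
Suppose that $\epsilon\in\mC^*$ has order $r\ge2$ and fixes a point of $W^\circ$. Then $r$ divides a positive weight in a row of the table in Proposition~\ref{prop:charts}. That row has three entries congruent to $1,1,-1$ modulo $r$. Indeed, if the row does not contain $-1$, its positive weights fill an interval, and we take $r-1$, or $3$ when $r=2$. So $\epsilon$ has the eigenvalues $\epsilon,\epsilon,\epsilon^{-1}$ on the tangent space, and its age exceeds $1$. Hence the action is free in codimension one, and $\Pi_1$ is terminal by the Reid--Tai criterion \cite[Thm.~4.11]{R}. Small crepant modifications preserve this property, so $\wh\Pi$ is terminal. So is $\Pi_{\mP}$, because $\wh f_\Pi$ has positive discrepancy by \eqref{eq:s1}.

By (T1), $\Pi_{\mP}$ is $\mQ$-factorial of Picard number one. Both $\Pi_1$ and a neighborhood of the exceptional divisor in $\wh\Pi$ have quotient singularities. Hence $\wh\Pi$ and $\Pi_1$ are $\mQ$-factorial of Picard number two. The weights of $\mA$ add up to more than $3n$, so $-K$ is a positive multiple of $\sO(1)$ by adjunction on $H$. By (V2), every morphism $W(\ell^+)\to W(\ell)$ below is therefore $K$-negative. There are two levels. Let $\wt\Pi$ be the quotient between them in Type Dp, and let $\wt\Pi=\Pi_1$ in Type Div.

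\smallskip
\noindent\textbf{Type Dp.} The only fixed point of level $3d-1$ is the origin of $U_{124}$. By (V2), $\Pi_1\dashrightarrow\wt\Pi$ is the toric flip given by the first row of the table. The fixed points of level $3d-3$ form the $g_0$-axis of $U_{135}$ and the $c$-axis of $U_{123}$, glued by $g_0=1/c$. All other weights of these charts are positive. So $W(3d-3)=\mP^1$, and over each of the two affine lines $\wt\Pi$ is the product with the stated weighted projective space. The gluing is \eqref{eq:trans}.

\smallskip
\noindent\textbf{Type Div.} Between the levels the quotient is $(U_{123}\setminus0)/\mC^*=\mP(1^4,2^4,3^3,d-1,d^2)$. The fixed points of level $3d+3$ form a curve $C\simeq\mP^1$. It is the union of the $g_1$-axis of $U_{135}$ and the $\mu$-axis of $U_{124}$, glued by $g_1=1/\mu$. On both charts the only negative weight is $-1$. So $W(3d+3)=\mP$, and $\wt\Pi\to\mP$ is the weighted blow-up of a copy of $C$. Over each of the two axes its exceptional divisor is a product with the stated fiber.

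To locate this copy of $C$, take the points of $U_{135}$ with $g_0\ne0$ at which all coordinates of positive weight vanish. By \eqref{eq:trans} they satisfy $\theta=\mu=0$ and $\eta^2+c\lambda=0$ in $U_{123}$, and all their coordinates other than $\eta,c,\lambda$ are zero. So $C$ is the conic $\{\eta^2+c\lambda=0\}$ in the plane with coordinates $\eta,c,\lambda$.
\end{proof}

\section{\textbf{The links for the $3$-folds--Proof of Theorem \ref{thm:Fano}--}}

\subsection{The sections}

Let $\mA^5$ have coordinates $z,t_2,b_0,b_1,b_2$, of weights $1,3,n-2,n-1,n$. Let $\sP$ be the vector space of graded maps $\varphi\colon\mA^5\to\mA$ given by
\begin{equation}\label{eq:sections}
t_1=T,\qquad a_i=A_i,\qquad t_{ijk}=T_{ijk},
\end{equation}
where $T,A_i,T_{ijk}$ are arbitrary forms on $\mA^5$ of the appropriate weights and the other coordinates are unchanged. The weights of the sections in \eqref{eq:Dp} are those of $t_1$, the $a_i$ and the $t_{ijk}$. The same holds for \eqref{eq:Div} if we omit $t_{245}$, which we then use as $z$ up to a scalar. General sections satisfying $(\star)$ can be solved for these coordinates. So they cut out in $\mA$ the image of a general $\varphi\in\sP$, which is an embedding.

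Let $H_\varphi$, $W_\varphi$ and $\wh W_\varphi$ be the scheme-theoretic pull-backs to $\mA^5$, and put $S=W_\varphi\cap\{z=0\}$. In each chart, $W_\varphi$ is defined by the \textit{five equations}
\begin{equation}\label{eq:five}
t_1=T,\qquad a_0=A_0,\qquad a_1=A_1,\qquad a_2=A_2,\qquad I|_{t_{ijk}=T_{ijk}}=0
\end{equation}
in nine variables, namely $z$ and the eight parameters of $(V,\phi)$.

\subsection{Smoothness}

We shall use the fact that a small projective birational morphism is an isomorphism over the smooth locus of its target.

\begin{prop}\label{prop:smooth}
For general $\varphi\in\sP$ the following hold.
\begin{enumerate}
\item $H^\circ_\varphi\cap\{z=0\}$ is smooth along $t_2=0$, and $F\circ\varphi$ is not identically zero on $\{z=t_2=0\}$.
\item $S^\circ$ is smooth of dimension three, and $\dim(S^\circ\cap E')\le2$.
\item $W^\circ_\varphi$ is smooth of dimension four. Both $H_\varphi$ and $W_\varphi$ are normal varieties, $W_\varphi\to H_\varphi$ is small and birational, and $\dim\operatorname{Sing}H_\varphi\le1$.
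\end{enumerate}
\end{prop}

\begin{proof}
The quotients by $\mC^*$ are projective, so (1) and (2) are open conditions on $\varphi$. It suffices to prove them for a general member of the subspace $\{T=0\}\subset\sP$.

(1) One example in this subspace is enough. Take $\alpha=b_0$ in Type Dp, so that $D_{135}=b_0^3$. Take $\alpha=b_0x+b_1$ in Type Div, so that $D_{135}=b_1^3+t_2b_0^3$ and $D_{123}=-b_0^2b_2$. Choose $T_{135},T_{123}$ as follows, and let the other $T_{ijk}$ be zero.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c|c|c}
&T_{135}&T_{123}&F|_{t_2=0}&\text{its critical locus}\\\hline
\text{Dp},\ d=7,6,5,4&b_0,\ b_1,\ b_2,\ b_0^2&0&b_2^3+T_{135}b_0^3&b_1\text{-axis}\\
\text{Div},\ d=4&0&b_0&b_2^3-b_0^3b_2&b_1\text{-axis}\\
\text{Div},\ d=3&b_0&0&b_2^3+b_0b_1^3&b_0\text{-axis}\\
\text{Div},\ d=2&b_1&b_0^2&b_2^3+b_1^4-b_0^4b_2&\text{origin}
\end{array}
\]
By \eqref{eq:norm}, on the critical locus $\partial F/\partial t_2$ equals $b_1^3$ in the first two rows and $b_0^4$ in the third. This proves (1).

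(2) At the points considered in (1), $H$ is smooth and $W\to H$ is an isomorphism. So $S^\circ$ is smooth along its two-dimensional subset $\{t_2=0\}$. It remains to treat the slice $t_2=1$, where $\chi=x^3-1$ has the roots $\omega^i$, $i=0,1,2$. Here $V$ is a sum of three eigenlines. If $y_i,y_i'$ are the components of $e_1,e_2$ in the $i$th line, the slice of $S$ is the divisor $I=0$ in
\[Z=\{\alpha(\omega^i)y_i'=\beta(\omega^i)y_i\ \ (i=0,1,2)\}\subset\mA^3_{b_0,b_1,b_2}\times(\mP^1)^3.\]

The weights of the $a_i$ are less than $2(n-2)$, so $\alpha$ is an affine-linear function of $\beta$. Exactly one of these weights is divisible by $3$, so the value of $\alpha$ at $\beta=0$ is a nonzero monomial in $x$. Hence the sets $L_i=\{\alpha(\omega^i)=\beta(\omega^i)=0\}\subset\mA^3$ are lines or empty, and the three have no common point. The stabilizer $\boldsymbol\mu_3$ of the slice permutes them cyclically, so if they are lines they are distinct. Now $Z$ is the fiber product of the blow-ups of $\mA^3$ along the $L_i$. It is therefore an irreducible $3$-fold, smooth except for one node over each point where two of the lines meet.

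Fix the $A_i$ and vary the $T_{ijk}$. When the weight of $T_{ijk}$ is divisible by $3$, we may add to it any multiple of a power of $t_2$. So $I$ is a general member of a linear system on $Z$ containing
\[s_{246},\,s_{135},\,s_{123},\,s_{126}\ \text{ in Type Dp},\qquad s_{246},\,s_{135},\,s_{125},\,s_{124}\ \text{ in Type Div}.\]
This system has no base points. Indeed, $s_{135}=s_{246}=0$ means that $y_i=y_j'=0$ for some $i\ne j$. If $k$ is the third index and $\nu=1,2$, then
\[e_1\wedge e_2\wedge x^\nu e_1=\pm y_i'y_jy_k(\omega^{\nu k}-\omega^{\nu j}),\qquad e_1\wedge e_2\wedge x^\nu e_2=\pm y_i'y_jy_k'(\omega^{\nu k}-\omega^{\nu i}).\]
So $s_{123}s_{125}\ne0$ or $s_{124}s_{126}\ne0$. By Bertini's theorem, the divisor $I=0$ misses the nodes, is smooth, and contains no exceptional divisor of $Z\to\mA^3$. This proves (2).

(3) Since $z$ has weight one, the evaluation map $\sP\times\{z\ne0\}\to\mA$ is smooth. Hence, for general $\varphi$, the scheme $W_\varphi\cap\{z\ne0\}$ is smooth of dimension four, and it meets the exceptional locus of $W\to H$ in dimension at most two. By (2), both statements hold on all of $W_\varphi^\circ$. The exceptional fibers have positive dimension, so $W_\varphi\to H_\varphi$ is an isomorphism of smooth varieties outside a subset of $H_\varphi$ of dimension at most one. Thus $H_\varphi$ is a normal variety. Finally, $W_\varphi$ is a complete intersection in $W$ that is smooth off the surface $W_0$. So it is normal, and small and birational over $H_\varphi$.
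\end{proof}

\begin{rem}
In (2) one cannot replace $S^\circ$ by its image in $H$. For No.~501, the slice $\{z=0,\,t_2=1\}$ contains a point with $\alpha=0$ and $\beta=b_0(x^2+x+1)$. There $M$ has rank one, so $F$ is singular. The smoothness of this image, asserted in \cite[\S4.4]{Ta3}, thus fails for that family. The theorem is not affected.
\end{rem}

From now on $\varphi$ is general. Put $\wh X=\wh W^\circ_\varphi/\mC^*$, $\overline X=H^\circ_\varphi/\mC^*$ and $X_1=W^\circ_\varphi/\mC^*$.

\subsection{Description of $\wh f$}

We use the local coordinates at $o$ from Proposition~\ref{prop:hat}. The functions $t_2,a_2,b_2$ have no linear terms, by the equations of $E$ and because $s_0$ has negative weight. The form $A_2$ contains a nonzero multiple of $b_0$ in Type Dp and of $b_1$ in Type Div. So the equation $a_2=A_2$ eliminates that variable, while each of the other equations \eqref{eq:sections} eliminates its left-hand side. The coordinates that remain are $s_0$, $x$, $z$ and the $b_i$ of weight $d$.

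Thus $\wh W_\varphi$ is smooth at $o$ with weights $(-d-1,1,1,d)$. It follows that $X$ is quasi-smooth at the $s_1$-point, that this point has type $\frac1{d+1}(1,1,d)$, and that $\wh X\to X$ is the stated weighted blow-up. On the exceptional divisor $\mP(1,1,d)$, the only singular point of $\wh X$ has type $\frac1d(1,1,d-1)$.

\subsection{$X$ is a prime $\mQ$-Fano $3$-fold}

\subsubsection*{Quasi-smoothness}
By Propositions~\ref{prop:hat}~(3) and \ref{prop:smooth}~(3), $\wh W_\varphi\to H_\varphi$ is an isomorphism onto the smooth locus outside a subset of dimension at most two. Every component of $\wh W_\varphi$ has dimension at least four. So $\wh W_\varphi$ is an irreducible complete intersection in the Cohen--Macaulay variety $\wh W$, regular in codimension one, and hence normal. In particular, $\wh X$ is the strict transform of $X$.

Now set any one coordinate of $\mA^5$ equal to $1$. The resulting slices of $W_\varphi$ and $\wh W_\varphi$ are normal $3$-folds, small over a hypersurface, with $-E'$ and $E$ relatively ample. So they are flops of each other. The flop of a smooth $3$-fold is smooth (\cite[Thm.~2.4]{Ko}, \cite[Thm.~6.15]{KM}). Hence $\wh W^\circ_\varphi$ is smooth. Together with the previous subsection, this shows that $X$ is quasi-smooth.

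\subsubsection*{Singularities}
The Poincar\'e residue on $H_\varphi$ has weight $1+3+(3n-3)-3n=1$. By smallness it extends to a nowhere vanishing $4$-form on $W^\circ_\varphi$. A point of $W^\circ_\varphi$ with stabilizer $\boldsymbol\mu_r\ne1$ lies on the smooth divisor $S^\circ$, whose equation $z$ has weight $1$. So its image in $X_1$ has type $\frac1r(1,a,-a)$ for some $a$.

If $k=\gcd(a,r)>1$, then $\boldsymbol\mu_k$ fixes a component of $S^\circ$ pointwise. By Proposition~\ref{prop:smooth}~(2), it then fixes a three-dimensional subset of $\{z=0\}\subset\mA^5$. This is impossible, since no three of $3,n-2,n-1,n$ have a common factor. So $X_1$ is terminal, and hence so are $\overline X$, $\wh X$ and $X$. Moreover, the action is free in codimension one, and the residue form gives $-K_X=\sO(1)$.

\subsubsection*{Primality}
Consider all choices of sections, with or without $(\star)$, which cut out a smooth $4$-fold in $\Pi_{\mA}\setminus0$. They form a Zariski open, hence connected, subset of a vector space. Over it the quotients by $\mC^*$ form a smooth proper family of orbifolds. By Ehresmann's theorem, the orbifold cohomology group $H^2(-,\mZ)$, together with the class $c_1(\sO(1))$, is the same for all members. The cones are Cohen--Macaulay, so $H^1(\sO)=H^2(\sO)=0$. The exponential sequence therefore identifies this group with the orbifold Picard group, which is the Weil divisor class group. By (T3), $\sO(1)$ generates it modulo torsion for one member. Hence it does so for $X$.

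\subsection{Flop}

The varieties $\wh X$ and $X_1$ are now known to be $\mQ$-factorial and terminal, of Picard number two. The hypersurface $\overline X\subset\mP(1,3,n-2,n-1,n)$ has Picard number one by the Lefschetz hyperplane theorem. So the small crepant morphisms $\wh X\to\overline X\leftarrow X_1$ are nontrivial, and $\wh X\dashrightarrow X_1$ is a flop.

Since $W_\varphi$ is irreducible, the further strict transforms of $X$ are the quotients $W_\varphi(\tau)$. By (V2), the morphisms $W_\varphi(\ell^+)\to W_\varphi(\ell)$ are $K$-negative. The descriptions below show that they complete the two-ray game to a Sarkisov link.

\subsection{Type Dp}

\subsubsection{\textbf{Flip}}
By (V3), we must examine \eqref{eq:five} at the origin of $U_{124}$. For reasons of weight, $T$ is a multiple of $z^2$, and $A_0,A_1$ involve only $z$ and $t_2$. Recall that $A_2$ contains $b_0$ and that $s_{246}/s_{124}=c$. By \eqref{eq:124}, the linear parts of the first, second, fourth and fifth equations allow us to solve for $\theta,\xi,\zeta_0,c$. We are left with the equation
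\[\Phi=\lambda\zeta_1+\eta\xi+\mu\zeta_0-A_1(z,\theta\eta+c\mu)\]
of weight $d-2$ in the variables $\mu,\lambda,\zeta_1,z,\eta$, of weights $-1,-2,d,1,1$. It has no linear term, and $\Phi\equiv\lambda\zeta_1$ modulo $(\mu,z,\eta)$. On $\lambda=\mu=0$ we have $\theta=\eta^2+T$ and $\xi=A_0$, so $\Phi$ restricts to
\[h=\eta A_0(z,t_2)-A_1(z,t_2),\qquad t_2=\eta^3+T\eta.\]
This binary form of degree $d-2$ is squarefree by Lemma~\ref{lem:sqfree}. By Lemma~\ref{lem:morse}, we may write
\[\Phi=vy+\psi(u,z,\eta),\qquad\psi(0,z,\eta)=h,\]
where $u,v,y$ have weights $-1,-2,d$ and $h$ is the leading form of $\psi(1,z,\eta)$.

The exceptional locus in $X_1$ is $\{u=v=h=0\}\subset\mP(1,1,d)$. It consists of $d-2$ curves through the $y$-point, which has index $d$. The only coordinate of $\mA^5$ with weight divisible by $d$ is $b_1$. So the $y$-point and the $\frac1d(1,1,d-1)$-point of $\wh X$ both lie over the $b_1$-point of $\overline X$. The flop is an isomorphism there by Proposition~\ref{prop:smooth}~(1), and it identifies the two points.

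The exceptional locus in $\wt X$ is the curve $\{y=z=\eta=0\}=\mP(1,2)$. The chart $v\ne0$ of $\wt X$ is $\frac12(1,1,1)$. The chart $u\ne0$ is $\{vy+\psi(1,z,\eta)=0\}$, whose origin is an ordinary $cA_{d-3}$-singularity. Thus $X_1\dashrightarrow\wt X$ is a flip of type $(d,1,1,-2,-1;d-2)$ with all the stated properties.

\subsubsection{\textbf{Del Pezzo fibration}}
Each fiber of $\wt X\to\mP^1$ is cut out by the eleven sections \eqref{eq:Dp} in a $13$-dimensional weighted projective space, so it is nonempty and connected. A general fiber is smooth because $\wt X$ is terminal. Its anticanonical class is the ample class $\sO(1)$, of degree
\[\frac{2^2\cdot3\cdot4^2\cdot5\cdot6^2\,(d-3)(d-2)(d-1)}{2^3\cdot3^2\cdot4^2\cdot5\cdot6\,(d-3)(d-2)(d-1)}=1.\]
This settles Type Dp.

\subsection{Type Div}

\subsubsection{\textbf{The variety $Y$}}
Here $\wt X=X_1$, and the cone over $Y$ is $W_\varphi\cap U_{123}$. On this chart \eqref{eq:124} holds with $a_i$ and $b_i$ interchanged. The linear parts of $t_1,a_0,a_1$ are $\theta,\zeta_0,\zeta_1$, whereas those of $T,A_0,A_1$ involve only $z$ and $\xi$. All weights are positive, so the first three equations \eqref{eq:five} eliminate $\theta,\zeta_0,\zeta_1$ globally. The last two have weights $d+1$ and $4$, and they define $Y$ in
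\[\mP(z,\eta,c,\lambda,\mu,\xi)=\mP(1^4,2,d).\]
If $d=4$, then $T_{123}$ contains $b_0=\xi+\lambda\zeta_0$, so the equation of weight $4$ eliminates $\xi$. We obtain $Y_5\subset\mP(1^4,2)$, $Y_{4,4}\subset\mP(1^4,2,3)$ or $Y_{3,4}\subset\mP(1^4,2^2)$. These families appear in \cite[\S16]{IF}.

By Proposition~\ref{prop:smooth}, $Y$ is quasi-smooth off $C$, and $C$ contains no point with nontrivial stabilizer. Under a small deformation of the equations, the fixed locus of each $\boldsymbol\mu_r$ in the punctured cone therefore deforms smoothly and keeps its normal weights. Its quotient by $\mC^*$ is proper. So $Y\setminus C$ has the same singularities as a quasi-smooth member of the family.

\subsubsection{\textbf{The contraction along $C$}}
We study \eqref{eq:five} along the fixed curve $C\subset W_\varphi$. On $U_{135}$ the variables $g_0,g_1,g_2,z$ have weights $-1,0,1,1$. The other five variables $t_1,t_2,a_0,a_1,a_2$ have the same weights as the five equations. Let $J(g_1)$ be the Jacobian matrix with respect to these five, evaluated on the $g_1$-axis. It is block diagonal according to weight.

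Where $\det J\ne0$, the variety $W_\varphi$ is smooth with weights $(-1,0,1,1)$. There $Y$ is smooth, and $\wt f$ is the ordinary blow-up of $C$.

Suppose that $\det J$ has a simple zero $\gamma$, in a block of weight $r\ge2$. Then four of the equations eliminate four of the five variables, and the remaining variable $y$ has weight $r$. We are left with one equation $\Phi(u,v,y,z,g_2)$ of weight $r$, where $u=g_0$ and $v=g_1-\gamma$. Along $C$, the derivative $\partial\Phi/\partial y$ is a unit times $\det J$. So $\Phi$ has no linear term and contains $vy$. Call $\gamma$ a \textit{good zero of weight $r$} if $h=\Phi(0,0,0,z,g_2)$ is squarefree. At a good zero, Lemma~\ref{lem:morse} gives $\Phi=vy+\psi(u,z,g_2)$. By (V2) and (V3), $\wt f$ is then the map
\[(u,v,y,z,g_2)\longmapsto(v,u^ry,uz,ug_2)\]
onto $\{vy+\psi(1,z,g_2)=0\}$. This is a simple $(2,1)$-contraction to an ordinary $cA_{r-1}$-singularity. As $W_\varphi^\circ$ is smooth, the only singular point of $\wt X$ on the fiber is the $y$-point, of type $\frac1r(1,1,r-1)$.

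It remains to prove the following.

\begin{lem}
For general $\varphi$, the polynomial $\det J$ has exactly five zeros. They are good, of weights $3,3,3,d,d+1$. At the point of $C$ outside $U_{135}$, the variety $W_\varphi$ is smooth with weights $(-1,0,1,1)$.
\end{lem}

\begin{proof}
These are algebraic conditions on the equations \eqref{eq:five}. Since $C$ is compact and the zeros are simple, they persist under a small perturbation of $\varphi$. So it suffices to exhibit one $\varphi\in\sP$ satisfying them. Take
\[T=0,\qquad A_0=P_0,\qquad A_1=2b_0+P_1,\qquad A_2=3b_1+P_2,\qquad T_{135}=z^3-t_2,\]
and let the other $T_{ijk}$ be zero. Here $P_i$ is a general form of weight $d-1+i$ in $z,t_2$.

The point of $C$ outside $U_{135}$ is the origin of $U_{124}$. By \eqref{eq:124}, the five equations can there be solved for $\theta,\xi,\zeta_0,\zeta_1,c$. This leaves $\lambda,\mu,z,\eta$, with the stated weights.

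On $U_{135}$, put $g_0=0$ and use the first equation $t_1=0$. By \eqref{eq:135} and \eqref{eq:norm},
\[b_0=g_1a_1+g_2a_0,\qquad b_1=g_1a_2+g_2a_1,\qquad N(g)=g_2^3+t_2g_1^3.\]
The other four equations become
\begin{align*}
(1-g_1^3)\,t_2&=g_2^3+z^3,&a_0&=P_0,\\
(1-2g_1)\,a_1&=2g_2a_0+P_1,&(1-3g_1)\,a_2&=3g_2a_1+P_2.
\end{align*}
This system is triangular, so $\det J=\pm(1-g_1^3)(1-2g_1)(1-3g_1)$. There are five simple zeros, of weights $3,3,3,d,d+1$. Up to sign, the form $h$ is
\[
\begin{cases}
g_2^3+z^3&\text{if }g_1^3=1,\\
2g_2P_0+P_1&\text{if }g_1=1/2,\\
9g_2(2g_2P_0+P_1)+P_2&\text{if }g_1=1/3,
\end{cases}
\]
where $t_2=(g_2^3+z^3)/(1-g_1^3)$ in the last two lines. The first form is squarefree. The second is squarefree by Lemma~\ref{lem:sqfree}~(2). The same lemma shows that $z^2$ does not divide the first summand of the third, so the third is squarefree by Lemma~\ref{lem:sqfree}~(1).
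\end{proof}

Thus $\wt f$ is a $K$-negative extremal contraction of a divisor onto $C$, and the singularities of $\wt X$ and $Y$ are as stated. The proof of Theorem~\ref{thm:Fano} is complete. \qed

\section*{\textbf{Appendix}}
\renewcommand{\thethm}{A.\arabic{thm}}
\renewcommand{\thesubsection}{A.\arabic{subsection}}
\setcounter{thm}{0}
\setcounter{subsection}{0}

\subsection{A normal form}

The next lemma is the classical Morse lemma with parameters, in graded form.

\begin{lem}\label{lem:morse}
Let $r\ge2$ and $k\ge0$, and give $u,v,y,z,\eta$ the weights $-1,-k,r+k,1,1$. Let $\Phi$ be a convergent power series, homogeneous of weight $r$, which has no linear term and contains the monomial $vy$. After a homogeneous analytic change of $v$ and $y$,
\[\Phi=vy+\psi,\qquad\psi=\sum_{j\ge0}u^jh_j(z,\eta),\]
where $h_j$ is a form of degree $r+j$ and $h_0$ is the original $\Phi(0,0,0,z,\eta)$.
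\end{lem}

\begin{proof}
Neither $v^2$ nor $y^2$ has weight $r$, so the Hessian of $\Phi$ in $v,y$ is invertible at the origin. Hence $\Phi_v=\Phi_y=0$ has a unique solution $v=\bar v(u,z,\eta)$, $y=\bar y(u,z,\eta)$ through the origin. By uniqueness, $\bar v$ and $\bar y$ are homogeneous of weights $-k$ and $r+k$. Put $\psi=\Phi(u,\bar v,\bar y,z,\eta)$. It has weight $r$, which gives the stated expansion. On $u=0$ we have $\bar v=0$ by weight. Also $\Phi(0,0,y,z,\eta)$ does not involve $y$, by weight and because there is no linear term. This identifies $h_0$.

After translating $v,y$ by $\bar v,\bar y$, we have $\Phi=\psi+Av^2+Bvy+Cy^2$ with $A,B,C$ homogeneous. Here $B$ is a unit of weight $0$, while $A$ and $C$ have opposite nonzero weights and so vanish at the origin. Let $\rho$ be the unit of weight $0$ with $\rho^2-B\rho+AC=0$. Then $\Phi-\psi=(\rho v+Cy)(y+Av/\rho)$, and we take the two factors as the new $v$ and $y$.
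\end{proof}

\subsection{Binary forms}

\begin{lem}\label{lem:sqfree}
Let $r\ge2$.
\begin{enumerate}
\item If a form $h(z,\eta)$ of degree $r$ is not divisible by $z^2$, then $h+\kappa z^r$ is squarefree for general $\kappa\in\mC$.
\item Let $t(z,\eta)$ be a cubic form not divisible by $z$. If $P,P'$ are general forms of weights $r-1,r$ in two variables of weights $1,3$, then $\eta P(z,t)+P'(z,t)$ is squarefree.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The polynomial $h(1,\eta)$ is nonconstant, so $h(1,\eta)+\kappa$ has simple roots for general $\kappa$. The factor $z$ occurs at most once.

(2) According to $r$ modulo $3$, one of $t^{r/3}$, $\eta t^{(r-1)/3}$ and $\eta zt^{(r-2)/3}$ has the form $\eta P+P'$. It is not divisible by $z^2$. Now apply (1), noting that squarefreeness is an open condition.
\end{proof}

\end{document}
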